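\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Ra}{\mathit{Ra}}

\begin{document}

\title[Temperature-only data assimilation in porous media]{A short proof of convergence for temperature-only data assimilation in 3D porous-media convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farhat, Lunasin and Titi showed that nudging with coarse temperature measurements recovers both the temperature and the velocity in three-dimensional B\'enard convection in a porous medium. We derive this from one energy inequality, which covers finite and infinite Darcy--Prandtl numbers together. The resulting condition on the nudging parameter is weaker than the original ones and does not involve the Darcy--Prandtl number. We also supply existence and uniqueness arguments, and show that the time regularity asserted in the original statement requires a restriction on the initial data.
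\end{abstract}

\maketitle

\noindent{\bf MSC Subject Classifications:} 35Q35, 37C50, 76S05, 93C20.\\
{\bf Keywords:} B\'enard convection, porous media, continuous data assimilation, nudging, energy method.

\section{Introduction}\label{intro}

Continuous data assimilation aims to recover the state of a system from a model and a stream of coarse measurements, without knowledge of the initial data. The algorithm of Azouani, Olson and Titi \cite{AOT}, a descendant of Newtonian nudging \cite{HA}, runs the model from arbitrary data with a feedback term proportional to the observed error. Not every variable need be observed: Charney, Halem and Jastrow \cite{CHJ} suggested that temperature should suffice in simple atmospheric models. Farhat, Lunasin and Titi \cite{FLT} showed that it suffices for convection in a porous medium. Later work treats other convection models \cite{FGMMW,TT} and an abstract class of semilinear parabolic equations \cite{DHPZ}. We know of no other proof of the result of \cite{FLT}, and the purpose of this note is to give a simpler one.

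Let $\Omega=(0,L)\times(0,l)\times(0,1)$ and $\hat k=(0,0,1)$. The velocity $u$ and the temperature fluctuation $\theta$ obey
\begin{subequations}\label{ref}
\begin{gather}
\gamma\partial_tu+u+\nabla p=\Ra\,\theta\hat k,\qquad \nabla\cdot u=0,\\
\partial_t\theta-\Delta\theta+u\cdot\nabla\theta-u_3=0.
\end{gather}
\end{subequations}
Here $\Ra>0$ is the Rayleigh--Darcy number and $\gamma\ge0$ is the inverse Darcy--Prandtl number. The boundary conditions are $u\cdot\hat n=0$ on $\partial\Omega$, $\theta=0$ on the top and bottom, and $\partial_{\hat n}\theta=0$ on the side walls. Well-posedness and attractors are studied in \cite{FN} for $\gamma>0$ and in \cite{LT} for $\gamma=0$. The algorithm of \cite{FLT} is
\begin{subequations}\label{DA}
\begin{gather}
\gamma\partial_tv+v+\nabla q=\Ra\,\eta\hat k,\qquad \nabla\cdot v=0,\label{DAv}\\
\partial_t\eta-\Delta\eta+v\cdot\nabla\eta-v_3=\mu I_h(\theta-\eta),\label{DAeta}
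\end{gather}
\end{subequations}
with the same boundary conditions and with initial data $(v^0,\eta^0)$. The datum $v^0$ plays no role when $\gamma=0$. The observations enter through a linear operator $I_h:H^1(\Omega)\to L^2(\Omega)$ such that
\begin{equation}\label{app}
\norm{\varphi-I_h\varphi}_{L^2}\le c_0h\norm{\varphi}_{H^1}.
\end{equation}

Theorems 3.1 and 3.2 of \cite{FLT} concern a strong solution $(u,\theta)$ in the global attractor and arbitrary $L^2$ data $(v^0,\eta^0)$. They assume that $\mu>0$, $\mu c_0^2h^2\le1$, and
\begin{equation}\label{old}
\mu+\frac{\lambda_1}{2}\ge
\begin{cases}
2c\Ra^2+4\Ra,&\gamma=0,\\
c\Ra^4/\gamma+c\gamma(1+\lambda_1^{-1})^2,&\gamma>0,
\end{cases}
\end{equation}
where $c$ is a universal constant and $\lambda_1=\pi^2$ is the first eigenvalue of $-\Delta$. They assert that \eqref{DA} has a unique weak solution, which converges exponentially to $(u,\theta)$ in $L^2$. The proofs are formal a priori estimates, carried out separately in the two cases. Both use a Gronwall argument with a time-dependent coefficient after a waiting time, and the case $\gamma>0$ passes to fourth powers of the norms.

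Our proof rests on two observations. First, if the velocity error is given the weight $\gamma$ in the energy
\begin{equation}\label{E}
E=\gamma\norm{u-v}_{L^2}^2+\norm{\theta-\eta}_{L^2}^2,
\end{equation}
then $\gamma$ appears nowhere else in the energy balance. Second, the two terms by which the velocity error drives the temperature error combine into one flux. Its coefficient is the centered total temperature, which is bounded by $1/2$ on the attractor. Three applications of Young's inequality then give $E'\le-\kappa E$ for all $\gamma\geq0$, under the single condition $\mu+\lambda_1/2>\Ra^2$. This computation, the proof of Theorem~\ref{conv}, replaces both proofs in \cite{FLT}.

We also carry out the well-posedness arguments, which \cite{FLT} omits. Here the original statement needs a correction. It includes the clause
\begin{equation}\label{dt}
\partial_t\eta\in L^2(0,T;V'),
\end{equation}
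with $V$ as in Section~\ref{pre}. For every $\gamma\ge0$ there are $L^2$ data for which no solution satisfies \eqref{dt} (Proposition~\ref{counter}), so the theorems cannot hold verbatim. We prove convergence and existence for all $L^2$ data, and uniqueness for all $L^2$ data when $\gamma>0$. We prove the bounds on the time derivatives, and uniqueness when $\gamma=0$, under an $L^3$ condition on the data. This condition holds for all $H^1$ data, in particular for the usual choice $(0,0)$. We do not decide uniqueness for $\gamma=0$ and $\eta^0\notin L^3$, but we show that every weak solution converges in that case too.

The tools are known. The error equations and the treatment of $I_h$ come from \cite{AOT,FLT}, and weighted sums such as \eqref{E} belong to the classical energy method \cite{S}. For Rayleigh--B\'enard convection at infinite Prandtl number, \cite[Theorem 4.2]{FGMMW} also works with the total temperature and reaches a threshold of order $\Ra^2$. Lemma~\ref{max} is the truncation argument of \cite{FMT}. Lemma~\ref{chain} is a form of renormalization \cite{DL,BCC}, and uniqueness for $\gamma=0$ follows the Prodi--Serrin pattern, as in \cite{CCGO}. We prove each of these in the form needed.

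Section~\ref{pre} fixes notation and contains the two lemmas. Convergence is proved in Section~\ref{s:conv}, and existence and uniqueness in Section~\ref{s:wp}. The counterexample in Section~\ref{s:counter} is not used in these proofs.

\section{Preliminaries}\label{pre}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$, and $\norm{\cdot}_p$ for the $L^p$ norm. We abbreviate $L^p(0,T;X)$ to $L^p(X)$, where $T>0$ is arbitrary. Constants $C$ may depend on $T$, the parameters and the solutions under consideration.

Let $H=L^2(\Omega)$, and let $V$ consist of the $H^1$ functions that vanish at $z=0$ and $z=1$. Let $\bH$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^3$, let $P_\sigma$ be the orthogonal projection onto $\bH$, and let $\bV=\bH\cap H^1(\Omega)^3$. The \emph{modes}
\[
\phi=\cos(m_1x)\cos(m_2y)\sin(m_3z),\qquad m\in\tfrac{\pi}{L}\mathbb N_0\times\tfrac{\pi}{l}\mathbb N_0\times\pi\mathbb N,
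\]
are eigenfunctions of $-\Delta$ with eigenvalues $|m|^2\ge\lambda_1=\pi^2$. They form an orthogonal basis of $H$ and of $V$. Hence, for $\varphi\in V$,
\begin{equation}\label{poincare}
\lambda_1\norm{\varphi}^2\le\norm{\nabla\varphi}^2,\qquad
\norm{\varphi}_{H^1}^2\le\tfrac76\norm{\nabla\varphi}^2 .
\end{equation}

Put $K\varphi=P_\sigma(\varphi\hat k)$. On a mode,
\[
K\phi=\phi\hat k+m_3|m|^{-2}\nabla\big(\cos(m_1x)\cos(m_2y)\cos(m_3z)\big).
\]
These fields are mutually orthogonal in $L^2$ and in $H^1$, and $\norm{\nabla K\phi}=|m|\norm{K\phi}$. Together with the Sobolev inequality, this gives
\begin{equation}\label{K}
\norm{K\varphi}\le\norm{\varphi},\qquad \norm{K\varphi}_6\le C\norm{K\varphi}_{H^1}\le C\norm{\nabla\varphi}.
\end{equation}
Equation \eqref{DAv} means $\gamma\partial_tv+v=\Ra K\eta$. Thus $v=\Ra K\eta$ if $\gamma=0$, while for $\gamma>0$
\begin{equation}\label{duhamel}
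v(t)=e^{-t/\gamma}v^0+\frac{\Ra}{\gamma}\int_0^te^{-(t-s)/\gamma}K\eta(s)\,ds.
\end{equation}

A strong solution in the global attractor is defined for all $t\in\mathbb R$. It satisfies $u\in C(\mathbb R;\bV)$, $\theta\in L^2_{\rm loc}(\mathbb R;H^2)$, $\partial_t\theta\in L^2_{\rm loc}(\mathbb R;H)$ and $\sup_t\norm{\theta(t)}<\infty$. We use nothing else about the attractor.

\begin{lemma}\label{max}
For such a solution, $\Theta:=\theta+\frac12-z$ satisfies $|\Theta|\le\frac12$.
\end{lemma}

\begin{proof}
We have $\partial_t\Theta-\Delta\Theta+u\cdot\nabla\Theta=0$, with $|\Theta|=\frac12$ on the top and bottom. Let $\rho=(\pm\Theta-\frac12)_+\in V$. Testing with $\pm\rho$ gives $\frac12\frac{d}{dt}\norm{\rho}^2=-\norm{\nabla\rho}^2\le-\lambda_1\norm{\rho}^2$. Hence $\norm{\rho(t)}\le e^{-\lambda_1(t-s)}\norm{\rho(s)}$, which tends to $0$ as $s\to-\infty$.
\end{proof}

Let $b\in L^2(\bH)$ and $f\in L^2(V')$. A \emph{weak solution} of
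\begin{equation}\label{lin}
\partial_t\zeta-\Delta\zeta+b\cdot\nabla\zeta=f
\end{equation}
is a function $\zeta\in L^2(V)$, weakly continuous from $[0,T]$ to $H$, such that
\[
\tfrac{d}{dt}(\zeta,\phi)+(\nabla\zeta,\nabla\phi)+(b\cdot\nabla\zeta,\phi)=\langle f,\phi\rangle
\]
in distributions on $(0,T)$, for every mode $\phi$. For $F\in L^2(\Omega)^3$ we set $\langle\nabla\cdot F,\phi\rangle=-(F,\nabla\phi)$.

We call $(v,\eta)$ a weak solution of \eqref{DA} if $v$ is given by the formulas above, $\eta(0)=\eta^0$, and $\eta$ is a weak solution of \eqref{lin} for every $T$, with $b=v$ and
\[
f=g:=v_3+\mu I_h(\theta-\eta)\in L^2(H).
\]
Every solution in the class used in \cite{FLT} is a weak solution in this sense. The next lemma justifies energy estimates for all weak solutions. We write $r_M=\max\{-M,\min\{r,M\}\}$.

\begin{lemma}\label{chain}
A weak solution of \eqref{lin} belongs to $C([0,T];H)$ and satisfies
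\begin{equation}\label{beta}
\frac{d}{dt}\int_\Omega\beta(\zeta)+(\nabla\zeta,\nabla\beta'(\zeta))=\langle f,\beta'(\zeta)\rangle,
\end{equation}
in integrated form on every interval $[s,t]\subset[0,T]$. Here either $\beta(r)=r^2/2$, or $\beta'$ is bounded and Lipschitz and $\beta(0)=\beta'(0)=0$.
\end{lemma}

\begin{proof}
Let $J_n$ be the Fej\'er means of the expansion in modes. They are self-adjoint, have finite rank, and tend strongly to the identity on $H$. They are contractions on $H$, $V$ and $L^\infty$: after even reflection in $x,y$ and odd reflection in $z$, they are convolutions with nonnegative kernels of mass one. For $\beta'$ bounded and Lipschitz, put $\phi_n=J_n\beta'(J_n\zeta)$. The finite-dimensional chain rule gives
\[
\Big[\int_\Omega\beta(J_n\zeta)\Big]_s^t=\int_s^t\big(\langle f,\phi_n\rangle-(\nabla\zeta,\nabla\phi_n)-(b\cdot\nabla\zeta,\phi_n)\big)\,d\tau .
\]
The $\phi_n$ are bounded in $L^2(V)$ and in $L^\infty((0,T)\times\Omega)$, and tend to $\beta'(\zeta)$ in $L^2(H)$. So they converge weakly in the first space and weak-$*$ in the second. Since $b\cdot\nabla\zeta\in L^1((0,T)\times\Omega)$, we can pass to the limit. The last term becomes $(b,\nabla\beta(\zeta))=0$, which proves \eqref{beta}.

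Taking $\beta'(r)=r_M$ and letting $M\to\infty$ gives the case $\beta(r)=r^2/2$. In particular $\norm{\zeta(t)}$ is continuous, so the weak continuity of $\zeta$ is strong.
\end{proof}

\section{Convergence Results}\label{results}

Throughout this section $\gamma\ge0$, the operator $I_h$ satisfies \eqref{app}, and $(u,\theta)$ is a strong solution in the global attractor of \eqref{ref}. The data $v^0\in\bH$ and $\eta^0\in H$ are arbitrary, and $\mu,h>0$ satisfy
\begin{equation}\label{new}
\delta:=\mu+\frac{\lambda_1}{2}-\Ra^2>0,\qquad \mu c_0^2h^2\le1 .
\end{equation}
Both cases of \eqref{old} imply $\delta>0$ as soon as $c\ge\frac12$, and the estimates in \cite{FLT} produce larger values of $c$. For $\gamma=0$ the implication is immediate. For $\gamma>0$ it follows from
\[
c\Ra^4/\gamma+c\gamma(1+\lambda_1^{-1})^2\ge2c(1+\lambda_1^{-1})\Ra^2>\Ra^2 .
\]

\subsection{Convergence for all Darcy--Prandtl numbers ($\gamma\ge0$)}\label{s:conv}

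\begin{theorem}\label{conv}
Assume \eqref{new}. Let $\kappa=\min\{\delta,1/(4\gamma)\}$, with $\kappa=\delta$ if $\gamma=0$. For every weak solution of \eqref{DA}, the energy \eqref{E} satisfies
\[
E(t)\le e^{-\kappa t}E(0),\qquad t\ge0 .
\]
In particular, $\norm{u(t)-v(t)}$ and $\norm{\theta(t)-\eta(t)}$ decay exponentially.
\end{theorem}

\begin{proof}
Let $w=u-v$ and $\xi=\theta-\eta$. Since $w\cdot\nabla\theta-w_3=\nabla\cdot(\Theta w)$, we have
\begin{subequations}\label{err}
\begin{align}
\gamma\partial_tw+w&=\Ra K\xi,\label{errw}\\
\partial_t\xi-\Delta\xi+v\cdot\nabla\xi&=-\nabla\cdot(\Theta w)-\mu I_h\xi.\label{errxi}
\end{align}
\end{subequations}
The right side of \eqref{errxi} lies in $L^2(V')$ because $\Theta$ is bounded. Test \eqref{errw} with $2w$ and \eqref{errxi} with $2\xi$, as Lemma~\ref{chain} allows, and add:
\[
E'+2\norm{w}^2+2\norm{\nabla\xi}^2+2\mu\norm{\xi}^2
=2\Ra(\xi,w_3)+2(\Theta w,\nabla\xi)+2\mu(\xi-I_h\xi,\xi).
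\]
By Young's inequality, the bound $|\Theta|\le\frac12$, \eqref{app} and \eqref{poincare},
\begin{align}
2\Ra(\xi,w_3)&\le\norm{w}^2+\Ra^2\norm{\xi}^2,\notag\\
2(\Theta w,\nabla\xi)&\le\tfrac34\norm{w}^2+\tfrac13\norm{\nabla\xi}^2,\notag\\
2\mu(\xi-I_h\xi,\xi)&\le\mu\norm{\xi}^2+\mu c_0^2h^2\norm{\xi}_{H^1}^2\le\mu\norm{\xi}^2+\tfrac76\norm{\nabla\xi}^2.\label{nudge}
\end{align}
Therefore
\begin{equation}\label{key}
E'+\tfrac14\norm{w}^2+\tfrac12\norm{\nabla\xi}^2+(\mu-\Ra^2)\norm{\xi}^2\le0 .
\end{equation}
The Poincar\'e inequality now gives $E'\le-\frac14\norm{w}^2-\delta\norm{\xi}^2\le-\kappa E$. When $\gamma=0$, the velocity error also decays, because $\norm{w}\le\Ra\norm{\xi}$.
\end{proof}

\subsection{Existence and uniqueness}\label{s:wp}

\begin{theorem}\label{wp}
Assume \eqref{new}.
\begin{enumerate}
\item[(i)] System \eqref{DA} has a global weak solution. Every weak solution satisfies $v\in C([0,T];\bH)$ and $\eta\in C([0,T];H)\cap L^2(V)$. Moreover, $v\in L^2(\bV)$ if $\gamma=0$, and $\partial_tv\in C([0,T];\bH)$ if $\gamma>0$.
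\item[(ii)] The weak solution is unique if $\gamma>0$, or if $\gamma=0$ and $\eta^0\in L^3$.
\item[(iii)] If $\gamma>0$ and $v^0\in L^3$, or if $\gamma=0$ and $\eta^0\in L^3$, then $\partial_t\eta\in L^2(V')$ and $\partial_tv\in L^2(\bV')$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} Let $H_n$ be the span of the first $n$ modes. Keep \eqref{errw}, with $w_n(0)=u(0)-v^0$ if $\gamma>0$. Project \eqref{errxi}, with $v=u-w_n$, and the datum $\theta(0)-\eta^0$ onto $H_n$. This is a locally Lipschitz ordinary differential equation for $(w_n,\xi_n)\in\bH\times H_n$, or for $\xi_n$ alone if $\gamma=0$. The derivation of \eqref{key} applies to it unchanged. So the solutions are global, $w_n$ is bounded in $L^\infty(\bH)$, and $\xi_n$ is bounded in $L^\infty(H)\cap L^2(V)$.

For each mode $\phi$, the equation then bounds $\frac{d}{dt}(\xi_n,\phi)$ in $L^2(0,T)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence every $(\xi_n,\phi)$ converges locally uniformly in time. The limit $\xi$ is weakly continuous in $H$, and $\xi_n\rightharpoonup\xi$ in $L^2(V)$. The convergence is strong in $L^2(H)$, since the modes with $|m|\ge R$ contribute at most $CR^{-2}$ to the squared norm. By \eqref{errw}, $w_n$ converges strongly in $L^2(\bH)$ to some $w$. Every term therefore passes to the limit, and $(u-w,\theta-\xi)$ is a weak solution of \eqref{DA}. The regularity in (i) follows from Lemma~\ref{chain}, \eqref{K} and \eqref{duhamel}.

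\emph{An $L^3$ bound.} Suppose that $\eta^0\in L^3$. Apply \eqref{beta} to $\eta$ with $\beta'(r)=|r_M|r_M$, for which $|r_M|^3\le3\beta(r)\le|r|^3$. The Sobolev and H\"older inequalities give
\begin{gather*}
(\nabla\eta,\nabla\beta'(\eta))=\tfrac89\norm{\nabla|\eta_M|^{3/2}}^2\ge C^{-1}\norm{\eta_M}_9^3,\\
|(g,\beta'(\eta))|\le\norm{g}\,\norm{\eta}_6\norm{\eta_M}_3 .
\end{gather*}
Since $\norm{g}\,\norm{\eta}_6$ is integrable in time, we obtain
\[
\sup_{[0,T]}\norm{\eta_M}_3^3+\int_0^T\norm{\eta_M}_9^3\,dt\le C\norm{\eta^0}_3^3+C\sup_{[0,T]}\norm{\eta_M}_3,
\]
with $C$ independent of $M$. Absorbing the last term and letting $M\to\infty$ gives
\begin{equation}\label{L3}
\eta\in L^\infty(L^3)\cap L^3(L^9).
\end{equation}

\emph{Uniqueness.} Let $(v,\eta)$ and $(\tilde v,\tilde\eta)$ be weak solutions with the same data. Put $\omega=v-\tilde v$, $\zeta=\eta-\tilde\eta$ and $F=(\eta-z)\omega$. Then
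\[
\partial_t\zeta-\Delta\zeta+\tilde v\cdot\nabla\zeta=-\nabla\cdot F-\mu I_h\zeta .
\]
Set $Y(t)=\norm{\zeta(t)}^2+\frac14\int_0^t\norm{\nabla\zeta}^2\,ds$. If $\gamma>0$, then \eqref{duhamel} and \eqref{K} give
\[
\norm{F}^2\le\norm{\eta-z}_3^2\norm{\omega}_6^2\le C\norm{\eta-z}_3^2\int_0^t\norm{\nabla\zeta}^2\,ds .
\]
If $\gamma=0$, then \eqref{K} and interpolation between $L^2$ and $L^6$ give
\[
\norm{F}^2\le\norm{\eta-z}_9^2\norm{\omega}_{18/7}^2\le C\norm{\eta-z}_9^2\norm{\zeta}^{4/3}\norm{\nabla\zeta}^{2/3}.
\]
In both cases,
\[
3\norm{F}^2\le\tfrac14\norm{\nabla\zeta}^2+\alpha Y\qquad\text{with }\alpha\in L^1(0,T).
\]
Indeed, we can take $\alpha=C\norm{\eta-z}_3^2$ in the first case. In the second we take $\alpha=C\norm{\eta-z}_9^3$, using Young's inequality and \eqref{L3}. In particular $F\in L^2(L^2)$, so Lemma~\ref{chain} applies. Using $2(F,\nabla\zeta)\le3\norm{F}^2+\frac13\norm{\nabla\zeta}^2$ and \eqref{nudge} for $\zeta$, we find
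\[
\tfrac{d}{dt}\norm{\zeta}^2+\tfrac12\norm{\nabla\zeta}^2\le3\norm{F}^2 .
\]
Thus $Y'\le\alpha Y$ and $Y(0)=0$. Hence $\zeta=0$, and then $\omega=0$.

\emph{Time derivatives.} Since $v\cdot\nabla\eta=\nabla\cdot(\eta v)$, we have $\partial_t\eta\in L^2(V')$ whenever $\eta v\in L^2(L^2)$. If $\gamma>0$ and $v^0\in L^3$, this holds because $v\in L^\infty(L^3)$, by \eqref{duhamel} and \eqref{K}, and $\eta\in L^2(L^6)$. The assertion about $\partial_tv$ is then contained in (i). If $\gamma=0$ and $\eta^0\in L^3$, it holds because $\eta\in L^\infty(L^3)$ and $v\in L^2(L^6)$. In that case, each $\psi\in\bV$ has $\psi_3\in V$ and $(v,\psi)=\Ra(\eta,\psi_3)$, so $\partial_tv\in L^2(\bV')$.
\end{proof}

\begin{remark}
Let $\gamma=0$ and $\eta^0\in H$. Every weak solution has $\eta(t_0)\in V\subset L^3$ for almost every $t_0>0$. Parts (ii) and (iii) therefore apply to it from such a time onward.
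\end{remark}

\subsection{The time derivative for general $L^2$ data}\label{s:counter}

We finally show that part (iii) of Theorem~\ref{wp} fails if $L^3$ is replaced by $L^2$.

\begin{proposition}\label{counter}
For every $\gamma\ge0$ there are $v^0\in\bH$ and $\eta^0\in H$ such that no weak solution of \eqref{DA} satisfies \eqref{dt}, for any $T>0$.
\end{proposition}

\begin{proof}
Choose a nonzero $\chi\in C_c^\infty(B(0,\frac12))$, and put $\psi=\Delta\chi$ and $\Psi=\psi\hat k-\nabla\partial_z\chi$. The field $\Psi$ is divergence-free and compactly supported. It is nonzero, since $\Psi_3=(\partial_x^2+\partial_y^2)\chi$. Choose also $\varphi\in C_c^\infty(B(0,1))$ equal to $z$ on $B(0,\frac12)$. Let
\[
a_n=2^{-3^n},\qquad r_n=a_n^{24},\qquad t_n=a_n^{60}.
\]
For $n\ge n_0$, with $n_0$ large, take disjoint balls $B(X_n,r_n)\subset\Omega$ and define
\[
\psi_n(X)=r_n^{-3/2}\psi\Big(\frac{X-X_n}{r_n}\Big),\qquad
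\varphi_n(X)=r_n\varphi\Big(\frac{X-X_n}{r_n}\Big).
\]
Then $K\psi_n(X)=r_n^{-3/2}\Psi((X-X_n)/r_n)$. Take $\eta^0=\sum_{n\ge n_0}a_n\psi_n$ and $v^0=\Ra K\eta^0$. Since $\nabla\varphi_n=\hat k$ on the support of $\psi_n$,
\begin{equation}\label{lower}
(\eta^0v^0,\nabla\varphi_n)=\Ra\,a_n^2(\psi_n\hat k,K\psi_n)=\Ra\,a_n^2\norm{\Psi}_{L^2(\mathbb R^3)}^2 .
\end{equation}

Suppose that a weak solution satisfies \eqref{dt}. Take $n$ large and $t\le t_n$, and put $d=\eta(t)-\eta^0$. The constants below do not depend on $n$ or $t$. By \eqref{dt}, $\norm{d}_{V'}\le Ct^{1/2}$. By Lemma~\ref{chain}, $\norm{\eta(t)}^2-\norm{\eta^0}^2\le Ct^{1/2}$. The sum of the terms of $\eta^0$ with index at most $n$ has norm at most $C/r_n$ in $V$. The remainder has norm at most $Ca_{n+1}=Ca_n^3$ in $H$. Therefore
\[
\norm{d}^2=\norm{\eta(t)}^2-\norm{\eta^0}^2-2(d,\eta^0)\le Ct_n^{1/2}r_n^{-1}+Ca_n^3\norm{d}.
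\]
As $t_n^{1/2}r_n^{-1}=a_n^6$, this gives $\norm{d}\le Ca_n^3$. Also, $\norm{v(t)-v^0}$ is at most $\Ra\norm{d}$ if $\gamma=0$, and at most $Ct$ if $\gamma>0$. Hence
\begin{equation}\label{close}
\norm{\eta(t)v(t)-\eta^0v^0}_1\le Ca_n^3,\qquad 0\le t\le t_n .
\end{equation}

On the other hand, \eqref{DAeta} and \eqref{dt} give a function $G\in L^2(0,T)$ such that $|(\eta v,\nabla\phi)|\le G(t)\norm{\nabla\phi}$ for almost every $t$ and every finite combination $\phi$ of modes. This extends to $\phi=\varphi_n$, whose expansion converges in $C^1$. Average over $(0,t_n)$, and use \eqref{close} with $\norm{\nabla\varphi_n}\le Cr_n^{3/2}$ and $\norm{\nabla\varphi_n}_\infty\le C$. We get
\[
|(\eta^0v^0,\nabla\varphi_n)|\le Ct_n^{-1/2}r_n^{3/2}+Ca_n^3\le Ca_n^3 .
\]
This contradicts \eqref{lower} for large $n$.
\end{proof}

\end{document}
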